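\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\weakto}{\rightharpoonup}

\begin{document}

\title{A short proof of the discrete-to-continuum limit\\ for planar disclinations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wedge disclination is a defect around which the angles of a crystal lattice
fail to add up to a full turn. Cesana and van Meurs modeled it by a lattice
energy on a triangle, two sides of which are tied together by a rotation, and
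computed the $\Gamma$-limit for vanishing lattice spacing. Most of their proof
goes into a density theorem, which they obtain through fractional Sobolev spaces
on the boundary.

We give a short proof of their limit theorem. An explicit linear change of
unknown, built from the mirror symmetry of the triangle, turns the rotational
boundary condition into a zero Dirichlet condition on one side. The density
theorem then follows from a single mollification. The argument covers every
rotation angle that is not a multiple of $\pi$.
\end{abstract}

\section{Introduction}

This note concerns the elastic energy of a triangular lattice in which one atom
has five or seven neighbors instead of six. Such a defect, a wedge disclination,
can be assembled from five or seven rotated copies of one deformed triangle
$\Omega$. The copies fit together if the deformation $U$ satisfies
\begin{equation}\label{bc}
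  U(R_{\pi/3}x) = R_\phi U(x) \qquad \text{for } x \in \Gamma_1 .
\end{equation}
Here $R_\theta$ is the counter-clockwise rotation by $\theta$, the side
$\Gamma_1$ of $\Omega$ starts at the defect, and
$\phi \in \{\frac{2\pi}5, \frac{2\pi}7\}$.

Building on a model of Kupferman and Maor \cite{KM18}, Cesana and van Meurs
\cite{CvM} introduced a lattice energy $E_\e$ under the constraint \eqref{bc}.
Their main result \cite[Theorem 3.1]{CvM} is that $E_\e$ $\Gamma$-converges to a
quasiconvex integral functional under the same constraint.\footnote{Statement
numbers and comparisons refer to the arXiv version of \cite{CvM}.} Without the
lattice and the constraint, this is the classical relaxation theorem. The
difficulty is to show that lattice deformations satisfying \eqref{bc} are dense
among Sobolev maps satisfying \eqref{bc}. For this, \cite[Lemmas 4.5--4.9]{CvM}
and the accompanying construction map the triangle to a disc and pass to the
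fractional space $W^{1-1/p,p}$ on the circle. There the boundary values are
split, reflected, translated and mollified. The way back to the triangle uses
Gagliardo's extension theorem, a harmonic extension and a decomposition of $U$
into three parts. We know of no other proof in the literature.

Our proof replaces this construction by one identity. Let $S$ be the reflection
of $\Omega$ which exchanges the two sides in \eqref{bc}. Then
\begin{equation}\label{key}
  V = U\circ S - R_\phi U
  \qquad\Longleftrightarrow\qquad
  U = (I - R_\phi^2)^{-1}\big(V\circ S + R_\phi V\big),
\end{equation}
and \eqref{bc} says precisely that $V = 0$ on $\Gamma_1$. The latter condition
is preserved by an off-center mollifier. So we mollify $V$, recover $U$ from
\eqref{key}, and interpolate on the lattice. Apart from basic properties of
$W^{1,p}$, the only result that we quote is the classical relaxation theorem,
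which \cite{CvM} quotes in the same form. Our proof also does without the
Poincar\'e inequality and the local Lipschitz estimate on the energy density
that are used in \cite{CvM}.

The ingredients have several precedents. First, the scheme of combining
relaxation with density is that of \cite{CvM}. The closest relative of
\eqref{key} in that paper is a linear relation between the even, odd and rotated
extensions of a boundary datum, in the proof of \cite[Lemma 4.9]{CvM}. Second,
changing a boundary condition by combining reflected copies of a function is
known in spectral geometry as transplantation \cite{Ber92,JLNP06}. On an
interval, combinations of the identity and the reflection are known to link
quasi-periodic and mixed Dirichlet--Neumann conditions; see
\cite[Section 2.1]{Ang23}. Third, the algebra behind \eqref{key} is the usual
way to solve an equation with an involution \cite{KS01}, and off-center
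mollification is a textbook device \cite[Section 4.2]{EG92}. Our contribution is
the observation that \eqref{key}, applied on the whole triangle, reduces
\eqref{bc} to a Dirichlet condition and makes any analysis on the boundary
unnecessary.

Section \ref{s:model} recalls the model. In Section \ref{s:limit} we state the
limit theorem and deduce it from two statements, which we prove in Section
\ref{s:tech}. Section \ref{s:cpt} shows that \eqref{key} also gives compactness.

\section{The lattice energy $E_\e$}\label{s:model}

We begin with the geometry. Let $\Omega \subset \R^2$ be the open triangle with
vertices $0$, $e_1$ and $R_{\pi/3}e_1$. Its closed sides are
\[
  \Gamma_1 = [0,e_1], \qquad \Gamma_2 = [0,R_{\pi/3}e_1], \qquad
  \Gamma_3 = [e_1,R_{\pi/3}e_1];
\]
see Figure \ref{fig}. The lattice spacing $\e$ always satisfies
$\frac1\e \in \N$. We write $\cT_\e$ for the subdivision of $\Omega$ into
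equilateral triangles of side $\e$, and call their vertices the nodes. Their
edges have directions in $B^1 := \{R_{k\pi/3}e_1 : k = 0,\dots,5\}$. The
admissible lattice deformations form the space
\[
  \cB_\e^\phi := \big\{ U \in C(\overline\Omega;\R^2) :
  U \text{ is affine on each } T \in \cT_\e \text{ and satisfies \eqref{bc}} \big\}.
\]

We turn to the energy. Fix $2 \le p < \infty$ and a volume penalty
$\Psi : \R \to \R$ with the two properties required in \cite{CvM}:
\begin{itemize}
  \item[($\Psi1$)]
  $|\Psi(a)-\Psi(b)| \le C\big(|a|^{\frac p2-1}+|b|^{\frac p2-1}+1\big)|a-b|$
  for some $C>0$ and all $a,b \in \R$;
  \item[($\Psi2$)] $\Psi \ge 0$, and $\Psi(a)=0$ if and only if $a=1$.
\end{itemize}
With the convention $(\nabla U)_{ij} = \partial_j U_i$, the energy density is
\begin{equation}\label{W}
  W(A) := \frac1p \sum_{e\in B^1} \big| |Ae|-1 \big|^p + \Psi(\det A),
  \qquad A \in \R^{2\times2}.
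\end{equation}
The sum measures the stretching of bonds, and the last term measures the change
in signed area. We set
\[
  \cE(U) := \int_\Omega W(\nabla U)\,dx, \qquad
  E_\e(U) := \begin{cases}
    \cE(U) & \text{if } U \in \cB_\e^\phi,\\
    \infty & \text{if } U \in L^p(\Omega)\setminus\cB_\e^\phi .
  \end{cases}
\]
Deformations take values in $\R^2$, which we omit from the notation for function
spaces. Matrices carry the Frobenius norm.

\section{Continuum limit}\label{s:limit}

Boundary values of Sobolev maps are understood as traces. We use only that the
trace is a bounded linear map $W^{1,p}(\Omega) \to L^p(\partial\Omega)$, which
extends the restriction of smooth maps by density, and for which integration by
parts holds \cite[Section 4.3]{EG92}. In particular,
\[
  W^{1,p}_\phi(\Omega) := \big\{ U \in W^{1,p}(\Omega) :
  \text{\eqref{bc} holds for a.e.\ } x \in \Gamma_1 \big\}
\]
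is a closed linear subspace of $W^{1,p}(\Omega)$, and hence weakly closed. It
contains $\cB_\e^\phi$ and $W^{1,p}_0(\Omega)$.

A locally bounded Borel function $f : \R^{2\times2}\to\R$ is quasiconvex if
$|\omega| f(A) \le \int_\omega f(A+\nabla\vartheta)\,dx$ for all matrices $A$,
bounded open sets $\omega\subset\R^2$ and
$\vartheta \in W^{1,\infty}_0(\omega)$. Let $QW$ be the supremum of all
quasiconvex $f \le W$. The continuum energy is
\[
  E(U) := \begin{cases}
    \displaystyle\int_\Omega QW(\nabla U)\,dx & \text{if } U \in W^{1,p}_\phi(\Omega),\\[2mm]
    \infty & \text{if } U \in L^p(\Omega)\setminus W^{1,p}_\phi(\Omega).
  \end{cases}
\]

\begin{thm}\label{thm}
Let $2\le p<\infty$ and $\phi \in \R\setminus\pi\Z$. Then $E$ is the
$\Gamma$-limit of $E_\e$ as $\e \to 0$ with respect to strong convergence in
$L^p(\Omega)$. That is, for every $U \in L^p(\Omega)$,
\begin{itemize}
  \item[(i)] $\liminf_{\e\to0} E_\e(U_\e) \ge E(U)$ for every sequence
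  $U_\e \to U$ in $L^p(\Omega)$;
  \item[(ii)] $\limsup_{\e\to0} E_\e(U_\e) \le E(U)$ for some sequence
  $U_\e \to U$ in $L^p(\Omega)$.
\end{itemize}
\end{thm}

The cases $\phi = \frac{2\pi}5$ and $\phi = \frac{2\pi}7$ are
\cite[Theorem 3.1]{CvM}.

\subsection{The classical relaxation theorem}

The following result involves neither the lattice nor the condition \eqref{bc}.
See \cite[Theorems 1.13, 5.3, 6.9 and 9.1]{Dac08}, and also \cite{AF84}.

\begin{thm}[Relaxation]\label{t:relax}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and $1<p<\infty$. Let
$W : \R^{2\times2}\to[0,\infty)$ be continuous, and suppose that for some $C>0$
\begin{equation}\label{growth}
  \tfrac1C |A|^p - C \le W(A) \le C(|A|^p+1)
  \qquad\text{for all } A \in \R^{2\times2}.
\end{equation}
Then $QW$ is continuous, and for every $U \in W^{1,p}(\Omega)$ the following hold.
\begin{itemize}
  \item[(R1)] If $U_k \weakto U$ in $W^{1,p}(\Omega)$, then
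  $\liminf_{k} \int_\Omega W(\nabla U_k) \ge \int_\Omega QW(\nabla U)$.
  \item[(R2)] There are $U_k \in U + W^{1,p}_0(\Omega)$ with $U_k \to U$ in
  $L^p(\Omega)$ and $\int_\Omega W(\nabla U_k) \to \int_\Omega QW(\nabla U)$.
\end{itemize}
\end{thm}

\subsection{Proof of Theorem \ref{thm}}

We need two facts, both proved in Section \ref{s:tech}:
\begin{itemize}
  \item Theorem \ref{t:relax} applies to the density \eqref{W}, and $\cE$ is
  continuous on $W^{1,p}(\Omega)$ (Lemma \ref{l:W});
  \item the $W^{1,p}$-distance from any element of $W^{1,p}_\phi(\Omega)$ to
  $\cB_\e^\phi$ tends to $0$ with $\e$ (Proposition \ref{p:dens}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm}]
\textbf{$\Gamma$-liminf.} We may assume that the lower limit in (i) is finite.
Pass to a subsequence which attains it and has bounded energy. Then
$U_\e \in \cB_\e^\phi$, and $(\nabla U_\e)$ is bounded in $L^p(\Omega)$ by
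\eqref{growth}. Since $U_\e \to U$ in $L^p(\Omega)$, it follows that
$U_\e \weakto U$ in $W^{1,p}(\Omega)$. Thus $U$ lies in the weakly closed space
$W^{1,p}_\phi(\Omega)$, and (R1) gives (i).

\textbf{$\Gamma$-limsup.} We may assume that $U \in W^{1,p}_\phi(\Omega)$. For
$k\in\N$, consider
\[
  O_k := \big\{ Z \in W^{1,p}(\Omega) :
  \|Z-U\|_{L^p(\Omega)} < \tfrac1k,\ \ \cE(Z) < E(U)+\tfrac1k \big\}.
\]
This set is open in $W^{1,p}(\Omega)$ by Lemma \ref{l:W}. By (R2), it contains
an element of $U + W^{1,p}_0(\Omega) \subset W^{1,p}_\phi(\Omega)$. Proposition
\ref{p:dens} therefore yields $\e_k>0$ such that $O_k$ meets $\cB_\e^\phi$ for
all $\e \le \e_k$. We may take $\e_k$ strictly decreasing to $0$. Choosing
$U_\e \in O_k \cap \cB_\e^\phi$ for $\e_{k+1} < \e \le \e_k$ proves (ii).
\end{proof}

\section{Technical steps}\label{s:tech}

\subsection{Growth and continuity of $W$}

\begin{lem}\label{l:W}
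The function $W$ in \eqref{W} is continuous and nonnegative, and it satisfies
\eqref{growth}. The functional $\cE$ is continuous on $W^{1,p}(\Omega)$.
\end{lem}

\begin{proof}
Continuity and nonnegativity of $W$ follow from ($\Psi1$) and ($\Psi2$). Taking
$b=1$ in ($\Psi1$) and using $|\det A| \le |A|^2$, we get
$0 \le \Psi(\det A) \le C(|A|^p+1)$. Moreover,
$2^{1-p}t^p - 1 \le |t-1|^p \le t^p+1$ for $t\ge0$, and
$(\sum_{e\in B^1}|Ae|^p)^{1/p}$ is a norm on $\R^{2\times2}$ because $B^1$ spans
$\R^2$. This gives \eqref{growth}.

If $U_k \to U$ in $W^{1,p}(\Omega)$, then every subsequence has a further
subsequence along which $\nabla U_k \to \nabla U$ a.e., with a majorant in
$L^p(\Omega)$. By \eqref{growth} and dominated convergence,
$\cE(U_k)\to\cE(U)$.
\end{proof}

\subsection{Density of the lattice deformations}

\begin{prop}[Density]\label{p:dens}
Let $\phi\in\R\setminus\pi\Z$ and $U \in W^{1,p}_\phi(\Omega)$. Then
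\[
  \lim_{\e\to0}\ \inf_{Z \in \cB_\e^\phi} \|U-Z\|_{W^{1,p}(\Omega)} = 0 .
\]
\end{prop}

We first trade \eqref{bc} for a Dirichlet condition, and then mollify under that
condition. Let $S := R_{\pi/3}\operatorname{diag}(1,-1)$. This is the reflection
which fixes the vertex $0$ and exchanges the other two vertices of $\Omega$, so
\begin{equation}\label{S}
  S\Omega = \Omega, \qquad S^2 = I, \qquad
  Sx = R_{\pi/3}x \quad\text{for } x \in \Gamma_1 .
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.4]
  \draw[thick] (0,0) -- (1,0) -- (0.5,0.866) -- cycle;
  \draw[dashed] (0,0) -- (0.95,0.548);
  \draw[dotted] (0.5,0) -- (0.25,0.433);
  \fill (0.5,0) circle (0.012) node[below] {$x$};
  \fill (0.25,0.433) circle (0.012) node[left] {$Sx$};
  \node[below left] at (0,0) {$0$};
  \node[below] at (0.8,0) {$\Gamma_1$};
  \node[left] at (0.39,0.70) {$\Gamma_2$};
  \node[right] at (0.61,0.70) {$\Gamma_3$};
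  \begin{scope}[shift={(1.6,0)}]
    \fill[gray!25] (0.47,0.55) -- (0.037,-0.2) -- (0.903,-0.2) -- cycle;
    \draw[thick] (0,0) -- (1,0) -- (0.5,0.866) -- cycle;
    \fill (0.47,0.55) circle (0.012) node[above] {$x$};
    \node at (0.47,0.12) {$x+K$};
  \end{scope}
\end{tikzpicture}
\caption{Left: on $\Gamma_1$, the reflection $S$ agrees with $R_{\pi/3}$.
Right: the cone in the proof of Lemma \ref{l:moll} leaves $\Omega$ only through
$\Gamma_1$.}
\label{fig}
\end{figure}

\begin{lem}[Change of unknown]\label{l:M}
Let $\phi\in\R\setminus\pi\Z$. The operator $\cM U := U\circ S - R_\phi U$ on
$W^{1,p}(\Omega)$ has the bounded inverse
\begin{equation}\label{Minv}
  \cM^{-1}V = (I-R_\phi^2)^{-1}\big(V\circ S + R_\phi V\big).
\end{equation}
Moreover, $U \in W^{1,p}_\phi(\Omega)$ if and only if $\cM U = 0$ on $\Gamma_1$.
\end{lem}

\begin{proof}
Write $\sigma U := U\circ S$. By \eqref{S}, $\sigma$ is a bounded operator on
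$W^{1,p}(\Omega)$ with $\sigma^2 = I$. It commutes with multiplication by
constant matrices. Hence
\[
  (\sigma-R_\phi)(\sigma+R_\phi) = (\sigma+R_\phi)(\sigma-R_\phi) = I-R_\phi^2 .
\]
The matrix on the right is $2|\sin\phi| \neq 0$ times a rotation, which proves
\eqref{Minv}. Again by \eqref{S}, the trace of $\cM U$ at a.e.\ $x\in\Gamma_1$
is $U(R_{\pi/3}x) - R_\phi U(x)$.
\end{proof}

\begin{lem}[Mollification]\label{l:moll}
Let $V \in W^{1,p}(\Omega)$ vanish on $\Gamma_1$. Then there are
$V_\delta \in C^\infty(\R^2;\R^2)$ which vanish on $\Gamma_1$ and converge to
$V$ in $W^{1,p}(\Omega)$ as $\delta\to0$.
\end{lem}

\begin{proof}
Let $n_2 = \frac12(-\sqrt3,1)$ and $n_3 = \frac12(\sqrt3,1)$ be the outer normals
on $\Gamma_2$ and $\Gamma_3$, and consider the downward cone
\[
  K := \{ z : z\cdot n_2<0,\ z\cdot n_3<0 \} = \{ z : z_2 < -\sqrt3\,|z_1| \}.
\]
Take a scalar function $0\le\eta\in C_c^\infty(K)$ with integral $1$. Set
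$\eta_\delta := \delta^{-2}\eta(\cdot/\delta)$ and
\[
  V_\delta(x) := \int_\Omega \eta_\delta(y-x)\,V(y)\,dy, \qquad x\in\R^2 .
\]
Then $V_\delta$ is smooth. If $x\in\Gamma_1$, then $x+K$ lies in the lower
half-plane and misses $\Omega$, so $V_\delta(x)=0$.

Now let $x\in\Omega$. For $y\in\Gamma_i$ with $i=2,3$ we have
$(y-x)\cdot n_i > 0$, and thus $\eta_\delta(y-x)=0$. On $\Gamma_1$ we have $V=0$.
Integration by parts therefore produces no boundary term:
\[
  \partial_j V_\delta(x)
  = -\int_\Omega (\partial_j\eta_\delta)(y-x)\,V(y)\,dy
  = \int_\Omega \eta_\delta(y-x)\,\partial_jV(y)\,dy .
\]
So, on $\Omega$, the maps $V_\delta$ and $\nabla V_\delta$ are mollifications of
the zero extensions of $V$ and $\nabla V$. Hence they converge to $V$ and
$\nabla V$ in $L^p(\Omega)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dens}]
\textit{Step 1: reduction to smooth maps.}
By Lemma \ref{l:M}, $V := \cM U$ vanishes on $\Gamma_1$. Take $V_\delta$ from
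Lemma \ref{l:moll}. The maps $\cM^{-1}V_\delta$ are smooth on $\overline\Omega$
by \eqref{Minv}. By Lemma \ref{l:M}, they satisfy \eqref{bc} and converge to $U$
in $W^{1,p}(\Omega)$. By the triangle inequality, it thus suffices to treat maps
$U \in C^\infty(\overline\Omega)$ that satisfy \eqref{bc}.

\textit{Step 2: interpolation.}
For such $U$, let $U_\e$ be the continuous map which is affine on each
$T\in\cT_\e$ and equals $U$ at the nodes. The rotation $R_{\pi/3}$ maps the nodes
on $\Gamma_1$ to those on $\Gamma_2$. Hence, for $U_\e$, the two sides of
\eqref{bc} agree at the nodes on $\Gamma_1$ and are affine in between, so that
$U_\e\in\cB_\e^\phi$.

For $T \in \cT_\e$ and $e\in B^1$, the derivative $\partial_eU_\e$ on $T$ is the
mean of $\partial_eU$ over the edge of $T$ parallel to $e$. Since $U$ and
$\nabla U$ are uniformly continuous and $B^1$ spans $\R^2$, we conclude that
$U_\e\to U$ and $\nabla U_\e\to\nabla U$ in $L^\infty(\Omega)$.
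\end{proof}

This completes the proof of Theorem \ref{thm}.

\begin{rem}[The core of the disclination]
A continuous map satisfying \eqref{bc} must vanish at the origin, whereas for
$p=2$ an element of $W^{1,p}_\phi(\Omega)$ need not even be bounded near it. The
proof nevertheless needs no cut-off at this corner, and no distinction between
$p=2$ and $p>2$: since $V_\delta(0)=0$, formula \eqref{Minv} gives
$(\cM^{-1}V_\delta)(0)=0$. Nor do we ever glue copies of $\Omega$ around the
core, which is why $\phi$ need not divide $2\pi$.
\end{rem}

\section{Compactness}\label{s:cpt}

In the course of proving their theorem, Cesana and van Meurs also show that
sequences of bounded energy are precompact. They use a Poincar\'e inequality,
proved by contradiction \cite[Lemma 4.1]{CvM}. Theorem \ref{thm} did not require
it, but the same change of unknown gives it with an explicit constant.

\begin{prop}\label{p:cpt}
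Let $\phi\in\R\setminus\pi\Z$. Then
\[
  \|U\|_{L^p(\Omega)} \le \frac{2}{|\sin\phi|}\,\|\nabla U\|_{L^p(\Omega)}
  \qquad\text{for all } U\in W^{1,p}_\phi(\Omega).
\]
Consequently, every sequence with $\sup_\e E_\e(U_\e)<\infty$ is precompact in
$L^p(\Omega)$.
\end{prop}

\begin{proof}
Each vertical section of $\Omega$ is a segment of length less than $1$ which
starts on $\Gamma_1$. Integrating $\partial_2 V$ along these segments and using
H\"older's inequality, we get $\|V\|_{L^p}\le\|\nabla V\|_{L^p}$ for smooth $V$
vanishing on $\Gamma_1$. By Lemma \ref{l:moll}, this extends to $V=\cM U$. Since
$S$ and $R_\phi$ are orthogonal, \eqref{Minv} yields
\[
  |\sin\phi|\,\|U\|_{L^p} = \tfrac12\|V\circ S+R_\phi V\|_{L^p}
  \le \|V\|_{L^p} \le \|\nabla V\|_{L^p} \le 2\|\nabla U\|_{L^p}.
\]
Together with \eqref{growth}, this bounds any sequence of bounded energy in
$W^{1,p}(\Omega)$, which embeds compactly in $L^p(\Omega)$.
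\end{proof}

\begin{thebibliography}{JLNP06}

\bibitem[AF84]{AF84}
E.~Acerbi and N.~Fusco.
Semicontinuity problems in the calculus of variations.
\emph{Arch. Rational Mech. Anal.} 86 (1984), 125--145.

\bibitem[Ang23]{Ang23}
G.~Angelone.
Hearing the boundary conditions of the one-dimensional Dirac operator.
arXiv:2311.17561, 2023.

\bibitem[B\'er92]{Ber92}
P.~B\'erard.
Transplantation et isospectralit\'e I.
\emph{Math. Ann.} 292 (1992), 547--559.

\bibitem[CvM21]{CvM}
P.~Cesana and P.~van Meurs.
Discrete-to-continuum limits of planar disclinations.
\emph{ESAIM Control Optim. Calc. Var.} 27 (2021), article 23. arXiv:2005.09879.

\bibitem[Dac08]{Dac08}
B.~Dacorogna.
\emph{Direct Methods in the Calculus of Variations}, 2nd edition.
Springer, 2008.

\bibitem[EG92]{EG92}
L.~C. Evans and R.~F. Gariepy.
\emph{Measure Theory and Fine Properties of Functions}.
CRC Press, 1992.

\bibitem[JLNP06]{JLNP06}
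D.~Jakobson, M.~Levitin, N.~Nadirashvili and I.~Polterovich.
Spectral problems with mixed Dirichlet--Neumann boundary conditions:
isospectrality and beyond.
\emph{J. Comput. Appl. Math.} 194 (2006), 141--155. arXiv:math/0409154.

\bibitem[KM18]{KM18}
R.~Kupferman and C.~Maor.
Variational convergence of discrete geometrically-incompatible elastic models.
\emph{Calc. Var. Partial Differential Equations} 57 (2018), article 39.
arXiv:1704.07963.

\bibitem[KS01]{KS01}
N.~Karapetiants and S.~Samko.
\emph{Equations with Involutive Operators}.
Birkh\"auser, 2001.

\end{thebibliography}

\end{document}
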